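\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}{Remark}[section]
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\bP}{\mathbb P}
\newcommand{\qed}{\hfill$\blacksquare$\bigskip}

\title{A short proof of global existence for the
Hall-Magneto-hydrodynamics system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Acheritogaray, Degond, Frouvelle and
Liu on global weak solutions of the incompressible viscous resistive Hall-MHD
equations. We first write the system so that each Fourier coefficient of its
right-hand side is continuous on $L^2$. One inequality then places all Galerkin
trajectories near a finite-dimensional space of step functions, so that a
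subsequence converges strongly. No weak limit is taken, and neither the
Aubin-Lions lemma nor the Arzel\`a-Ascoli theorem is used.
\end{abstract}

\section{Introduction}
\label{sec:intro}

This note is concerned with weak solutions of the Hall Magneto-Hydrodynamic
(Hall-MHD) equations. In this plasma model, which is used to study magnetic
reconnection, the magnetic field is carried by the electrons rather than by the
bulk fluid. The two velocities differ by the current. This produces the Hall
term, which is quadratic and contains as many derivatives as the diffusion. In
the incompressible viscous resistive case, the velocity $u$, the magnetic field
$B$ and the pressure $p$ obey
\begin{align}
&\partial_t u+u\cdot\nabla u+\nabla p=(\nabla\times B)\times B+\Delta u,
\label{eq:u}\\
&\partial_t B-\nabla\times(u\times B)
+\nabla\times\big((\nabla\times B)\times B\big)=\Delta B,\label{eq:B}\\
&\nabla\cdot u=\nabla\cdot B=0.\label{eq:div}
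\end{align}
Our purpose is to simplify the proof of the following result of Acheritogaray,
Degond, Frouvelle and Liu \cite[Theorem 1.1]{ADFL}. We write $\|\cdot\|$ for
the $L^2$ norm in space.

\begin{theorem}\label{th:main}
Let $\Omega=[0,1]^3$, with periodic boundary conditions, and let
$u_0,B_0\in L^2(\Omega)^3$ be divergence free. Then
\eqref{eq:u}--\eqref{eq:div} has a weak solution $(u,B)$ on $[0,\infty)$ with
initial data $(u_0,B_0)$ such that, for every $T>0$,
\begin{gather*}
(u,B)\in L^\infty((0,T),L^2(\Omega))\cap L^2((0,T),H^1(\Omega)),\\
\partial_t u\in L^{4/3}((0,T),H^{-1}(\Omega)),\qquad
\partial_t B\in L^{4/3}((0,T),H^{-2}(\Omega)).
\end{gather*}
The energy $\cE=\frac12\big(\|u\|^2+\|B\|^2\big)$ satisfies, in the sense of
distributions on $(0,\infty)$,
\begin{equation}\label{eq:energy}
\frac{d}{dt}\cE+\|\nabla u\|^2+\|\nabla B\|^2\le0.
\end{equation}
\end{theorem}

The proof in \cite{ADFL} bounds the time derivatives of the Galerkin
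approximations by the Gagliardo-Nirenberg inequality, applies the Aubin-Lions
lemma, and treats the Hall term as the product of a weakly and a strongly
convergent sequence. It is detailed for the magnetic equation and sketched for
the coupled system. The later constructions on the whole space \cite{CDL} and
with variable density \cite{Tan} also rely on the Aubin-Lions lemma.

For the Navier-Stokes equations, whose weak solutions go back to Leray
\cite{Leray}, a more elementary route is due to Hopf \cite{Hopf}. It is the
earlier work closest to ours. Hopf applies the Arzel\`a-Ascoli theorem to each
mode, forms weak limits of the velocity and of its gradient, and then upgrades
weak to strong convergence by an inequality of Friedrichs. A recent spectral
version is in \cite{Wang}. The Arzel\`a-Ascoli step is also used for dyadic
models, including those of Hall-MHD \cite{Dai}. Another short route to the
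Navier-Stokes theorem uses nonstandard analysis \cite{CC}.

Here these successive limits are replaced by one strong limit. We keep finitely
many modes of a Galerkin trajectory and sample them at finitely many times. The
error is small uniformly in the trajectory, by inequality \eqref{eq:key} below,
so the trajectories form a totally bounded set. Dominated convergence then gives
the equations, and Fatou's lemma gives \eqref{eq:energy}. The coupled system is
treated at once, and the Hall term needs no separate argument. A Sobolev
inequality is used only after the limit has been taken, to read the exponent
$4/3$ off the equations.

The ingredients are classical, and what we contribute is their arrangement. The
energy cancellation of the Hall term, its divergence form and the final $L^4$
estimate appear in \cite{ADFL}. Controlling low modes by the equation and high
modes by the dissipation is Hopf's idea. Finite-dimensional approximation is the
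usual way to prove the Kolmogorov-Riesz criterion \cite{HH}, and the compactness
in Lemma \ref{lem:galerkin} is a special case of the results of \cite{Simon}.
We prove it directly and use none of these results.

\begin{remark}\rm
In \cite{ADFL} the energy is printed as $\frac12\|u\|^2+\|B\|^2$. Parentheses
are missing: the energy identity in the proof given there has equal weights.
With the printed weights, \eqref{eq:energy} would forbid $\|B\|$ to increase
along a smooth solution, and this is false. Indeed, if $u$ and $b=B-e_3$ are
orthogonal to $e_3$ and depend only on $(x_3,t)$, the system reduces to the
linear equations
\[
\partial_tu=\partial_3b+\partial_3^2u,\qquad
\partial_tb=\partial_3u-e_3\times\partial_3^2b+\partial_3^2b.
\]
The data $u_0=\sin(2\pi x_3)\,e_1$, $b_0=0$ give $\|B\|^2=1+\|b\|^2>1$ for
small $t>0$.
\end{remark}

In Section \ref{sec:formulation}, we write the system as an evolution equation
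in $L^2$ and record two properties of its right-hand side. Section
\ref{sec:existence} contains the proof of Theorem \ref{th:main}, and Section
\ref{sec:conclusion} a brief conclusion.

\section{Formulation of the Hall-MHD equations in $L^2$}
\label{sec:formulation}

All fields are real and periodic, and $\langle\cdot,\cdot\rangle$ is the $L^2$
scalar product or the duality extending it. We denote by $\hat f_k$,
$k\in\mathbb Z^3$, the Fourier coefficients of $f$, and by $P_K$, $K\ge1$, the
truncation to the modes $|k|\le K$. By Parseval's identity,
\begin{equation}\label{eq:parseval}
\|\nabla f\|^2=4\pi^2\sum_k|k|^2|\hat f_k|^2\in[0,\infty],\qquad
\|f-P_Kf\|\le\frac1K\|\nabla f\|.
\end{equation}
The Leray projector $\bP=\mathrm{Id}-\nabla\Delta^{-1}\nabla\cdot{}$ projects
each $\hat f_k$ orthogonally onto $k^\perp$. It is therefore self-adjoint, and
bounded on every $H^s$.

Let $\cH$ be the Hilbert space of pairs $U=(u,B)$ of divergence-free $L^2$
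fields, and let $\cH_K=P_K\cH$, which has finite dimension. For $U\in\cH$, we
define a pair of divergence-free distributions by
\begin{equation}\label{eq:G}
G(U)=\Delta U+\Big(\bP\,\nabla\cdot(B\otimes B-u\otimes u),\ \
\nabla\times\big(u\times B-\nabla\cdot(B\otimes B)\big)\Big).
\end{equation}
If in addition $U\in H^1$ and $j=\nabla\times B$, then
$u\cdot\nabla u=\nabla\cdot(u\otimes u)$ and
$j\times B=\nabla\cdot(B\otimes B)-\frac12\nabla|B|^2$. Both $\bP$ and the curl
annihilate gradients, so that
\begin{equation}\label{eq:G2}
G(U)=\Delta U+\Big(\bP(j\times B-u\cdot\nabla u),\ \
\nabla\times\big((u-j)\times B\big)\Big).
\end{equation}

A \emph{weak solution} with data $U_0=(u_0,B_0)$ is a function $U$ which belongs
to $L^\infty((0,T),\cH)\cap L^2((0,T),H^1)$ for every $T$ and satisfies, as
distributions on $\Omega$,
\begin{equation}\label{eq:weak}
U(t)=U_0+\int_0^tG(U(s))\,ds\qquad\text{for all }t\ge0.
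\end{equation}
By \eqref{eq:G2}, such a function solves \eqref{eq:u}--\eqref{eq:div} in the
sense of distributions, with
$p=\Delta^{-1}\nabla\cdot(j\times B-u\cdot\nabla u)$. Testing \eqref{eq:weak}
against smooth divergence-free fields $v$ and $A$ gives the time-integrated
formulation used in \cite{ADFL}:
\begin{align*}
\langle u(t)-u_0,v\rangle
+\int_0^t\big(\langle u\cdot\nabla u-j\times B,v\rangle
+\langle\nabla u,\nabla v\rangle\big)\,ds&=0,\\
\langle B(t)-B_0,A\rangle
+\int_0^t\langle j+(j-u)\times B,\nabla\times A\rangle\,ds&=0.
\end{align*}

The construction of a solution rests on two facts.

\begin{lemma}\label{lem:G}
For every $K\ge1$:
\begin{enumerate}
\item[(i)] the map $P_KG:\cH\to\cH_K$ is bounded and Lipschitz on every ball;
\item[(ii)] $\langle G(U),U\rangle=-\|\nabla U\|^2$ for all $U\in\cH_K$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof.} (i) By \eqref{eq:G}, each Fourier coefficient of $G(U)$ is
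a fixed linear combination of finitely many Fourier coefficients of the
components of $U$ and of their pairwise products. These are bounded linear and
quadratic forms on $L^2$, because $|\widehat{(fg)}_k|\le\|f\|\,\|g\|$.

(ii) By \eqref{eq:G2} and integration by parts,
\[
\langle G(U),U\rangle+\|\nabla U\|^2
=\int_\Omega\Big((j\times B)\cdot u+(u\times B)\cdot j-(j\times B)\cdot j
-\tfrac12\nabla\cdot(|u|^2u)\Big)\,dx.
\]
The first two terms cancel, the third is zero, and the last has zero integral.
\qed

\section{Existence result for the Hall-MHD equations}
\label{sec:existence}

We fix $U_0\in\cH$ and set $R=\|U_0\|$. The Galerkin problem in $\cH_N$ is
\begin{equation}\label{eq:galerkin}
\frac{d}{dt}U^N=P_NG(U^N),\qquad U^N(0)=P_NU_0.
\end{equation}
By Lemma \ref{lem:G} (i) and the Cauchy-Lipschitz theorem, it has a unique
maximal solution. By Lemma \ref{lem:G} (ii), this solution satisfies
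\begin{equation}\label{eq:identity}
\frac12\|U^N(t)\|^2+\int_s^t\|\nabla U^N\|^2\,d\tau=\frac12\|U^N(s)\|^2,
\qquad0\le s\le t.
\end{equation}
Hence $\|U^N(t)\|\le R$, the solution is global, and
$\int_0^\infty\|\nabla U^N\|^2\,dt\le R^2$.

\begin{lemma}\label{lem:galerkin}
There exist a measurable function $U:(0,\infty)\to\cH$ and a subsequence along
which $\|U^N(t)-U(t)\|\to0$ for almost every $t>0$.
\end{lemma}

\noindent{\bf Proof.} Let $X=L^2((0,\infty),e^{-t}dt;\cH)$. Fix $K\ge1$, and let
$M_K$ be a bound for $\|P_KG\|$ on the ball of radius $R$. Since
$\frac d{dt}P_KU^N=P_NP_KG(U^N)$, every $P_KU^N$ is $M_K$-Lipschitz in time. For
$h>0$, we define the step function
\[
V^N(t)=P_KU^N\big(h\lfloor t/h\rfloor\big)\quad\text{if }t<K,\qquad
V^N(t)=0\quad\text{if }t\ge K.
\]
By \eqref{eq:parseval} and the Lipschitz bound,
\begin{equation}\label{eq:pointwise}
\|U^N(t)-V^N(t)\|\le\frac1K\|\nabla U^N(t)\|+M_Kh+R\,\mathbf 1_{t\ge K}.
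\end{equation}
Taking the norm in $L^2(e^{-t}dt)$, we obtain for every $N$
\begin{equation}\label{eq:key}
\|U^N-V^N\|_X\le\frac RK+M_Kh+R\,e^{-K/2}.
\end{equation}
Given $\varepsilon>0$, we choose $K$ and then $h$ so that the right-hand side is
less than $\varepsilon$. All the $V^N$ lie in the ball of radius $R$ of one
finite-dimensional subspace of $X$, namely the $\cH_K$-valued step functions on
this grid which vanish for $t\ge K$. Finitely many balls of radius $\varepsilon$
cover the $V^N$, so finitely many balls of radius $2\varepsilon$ cover the
$U^N$.

The sequence $(U^N)$ is thus totally bounded in the complete space $X$, and a
subsequence converges to some $U\in X$. The scalar functions $\|U^N-U\|$ then
tend to zero in $L^2(e^{-t}dt)$, hence almost everywhere along a further
subsequence. \qed

\noindent{\bf Proof of Theorem \ref{th:main}.} We take $U$ and the subsequence
from Lemma \ref{lem:galerkin}, and set $U(0)=U_0$. Let $I$ be the set of times
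$t\geq 0$ at which $U^N(t)\to U(t)$ in $\cH$. It contains $0$ and has full
measure.

\medskip
\noindent{\em 1. Energy inequality.} Let $s\le t$ belong to $I$. In
\eqref{eq:identity}, the two energies converge. We write the dissipation by
\eqref{eq:parseval} and apply Fatou's lemma on $(s,t)\times\mathbb Z^3$. This
gives
\begin{equation}\label{eq:strong}
\cE(t)+\int_s^t\|\nabla U\|^2\,d\tau\le\cE(s).
\end{equation}
The case $s=0$ shows that $\|U\|\le R$ on $I$ and that $U\in L^2((0,T),H^1)$ for
every $T$. Moreover, $\cE(t)+\int_0^t\|\nabla U\|^2d\tau$ is nonincreasing on
$I$. Its difference quotients are therefore nonpositive almost everywhere, and
so is its derivative as a distribution. This is \eqref{eq:energy}.

\medskip
\noindent{\em 2. The equations.} For $N\ge K$, \eqref{eq:galerkin} gives
$P_KU^N(t)=P_KU_0+\int_0^tP_KG(U^N)\,ds$. The integrand is bounded by $M_K$,
and it converges almost everywhere by Lemma \ref{lem:G} (i). By dominated
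convergence,
\begin{equation}\label{eq:modes}
P_KU(t)=P_KU_0+\int_0^tP_KG(U)\,ds\qquad\text{for all }t\in I,\ K\ge1.
\end{equation}

\medskip
\noindent{\em 3. Time regularity.} Let $Y=H^{-1}(\Omega)^3\times
H^{-2}(\Omega)^3$. In \eqref{eq:G}, the products carry one derivative in the
first component and at most two in the second. Hence
\[
\|G(U)\|_Y\le C\big(\|U\|_{H^1}+\|U\|_{L^4}^2\big).
\]
The Cauchy-Schwarz inequality and the Sobolev inequality
$\|f\|_{L^6}\le C\|f\|_{H^1}$ \cite[Section 5.6]{Evans} give
$\|U\|_{L^4}^4\le\|U\|\,\|U\|_{L^6}^3\le CR\,\|U\|_{H^1}^3$. Therefore, for
almost every $t$,
\[
\|G(U)\|_Y^{4/3}\le C_R\big(1+\|U\|_{H^1}^2\big).
\]
The function $G(U)$ is measurable, being the almost everywhere limit in $Y$ of
$P_KG(U)$. By Step 1, it belongs to $L^{4/3}((0,T),Y)$ for every $T$.

Now \eqref{eq:modes} says that the two sides of \eqref{eq:weak} have the same
Fourier coefficients for $t\in I$, so they are equal. On the null set of
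remaining times, we redefine $U(t)$ as the right-hand side of \eqref{eq:weak}.
Then $U$ is a weak solution, and $\partial_tU=G(U)\in L^{4/3}((0,T),Y)$. \qed

\begin{remark}\rm
The solution also has the usual Leray-Hopf properties at every time. Its Fourier
coefficients are continuous by \eqref{eq:weak}. Approximating $t$ by points of
$I$ and using Fatou's lemma, we extend \eqref{eq:strong} to all $s\in I$ and all
$t\ge s$. Thus $\|U(t)\|\le R$ for every $t$, and $U$ is weakly continuous in
$\cH$. Finally, $\|U(t)-U_0\|^2\le2\langle U_0-U(t),U_0\rangle\to0$ as $t\to0$.
\end{remark}

\section{Conclusion}
\label{sec:conclusion}

We have obtained global weak solutions of the periodic Hall-MHD system, with
their energy inequality and time regularity, from the two properties in Lemma
\ref{lem:G} and the single estimate \eqref{eq:key}. In the construction, the
extra derivative in the Hall term only enlarges the constant $M_K$. This is
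harmless, because the time step $h$ is chosen after $K$. The same proof applies
to the Hall problem without fluid, also treated in \cite{ADFL}, on taking
$G(B)=\Delta B-\nabla\times\nabla\cdot(B\otimes B)$.

\end{document}
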